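\documentclass[reqno,11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{innercond}{Condition}
\newenvironment{condition}[1]
  {\renewcommand\theinnercond{#1}\innercond}{\endinnercond}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbf{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\Tmax}{T_{\max}}

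\title{A Short Proof of Convergence to the Steady State\\
for Networks of Oscillators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cuneo, Eckmann, Hairer and Rey-Bellet proved that a large class of networks of
anharmonic oscillators, driven by heat baths at different temperatures, converge
exponentially fast to a unique steady state. We give a short proof of their
theorem, with no additional hypothesis. The Lyapunov condition is deduced from a
deterministic bound. This bound is obtained by a single rescaling, in which the
largest force, rather than the energy, is normalized.
\end{abstract}

\section{Introduction}\label{sec:intro}

The purpose of this note is to give a short proof of the main theorem of
\cite{CEHR}. That theorem concerns finitely many masses, tied to each other by
springs and to a substrate by pinning potentials. Some of the masses are driven by
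Langevin heat baths at arbitrary temperatures. It asserts that there is exactly one
invariant measure, and that this measure is approached at an exponential rate. As in
\cite{CEHR}, we apply Harris' theorem with the Lyapunov function $e^{\vartheta H}$,
where $H$ is the energy. Two steps are done differently.

The first, and by far the more important, is the Lyapunov estimate. In \cite{CEHR}
the dynamics is rescaled so that the energy equals one. When the springs are stiffer
than the pinning, the pinning may hold all of the energy and still disappear from
the limiting equations. For this reason the phase space is cut there into two
regions, each with its own rescaling and its own comparison with a deterministic
system, and the estimates are assembled along a sequence of stopping times. We
normalize instead the \emph{largest force} that occurs along the trajectory. The
pinning then survives in the limit, and one rescaling covers every case. Since the
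maximum is taken over the whole trajectory, the rescaled paths are bounded from the
outset, and the Arzel\`a--Ascoli theorem replaces the comparison estimates. The
noise and the friction enter only as a bounded error term.

The second is irreducibility. We show that the indicator function of a closed
absorbing set is annihilated by all of H\"ormander's vector fields, and is therefore
constant. This leads to the minorization, and then to uniqueness, without an
auxiliary equilibrium process, ergodic decompositions or Birkhoff's theorem.

The hypotheses are those of \cite{CEHR}. Informally, they say the following.
\begin{itemize}\setlength{\itemsep}{0pt}
\item[C1:] The influence of the baths spreads through the graph one spring at a time.
\item[C2:] No spring is infinitely degenerate.
\item[C3:] At large distances the potentials are positive and homogeneous.
\item[C4:] At large distances the force in a spring locally determines its extension.
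\item[C5:] The pinning is not stiffer than the springs.
\end{itemize}

Steady states of anharmonic chains were first constructed in \cite{EPR,EPR2,EH}.
The Lyapunov function $e^{\vartheta H}$, its reduction to a lower bound on the
dissipation, and the use of a high-energy scaling limit are due to Rey-Bellet and
Thomas \cite{RT}. The work closest to our \S\ref{sec:lyap} is that of Carmona
\cite{Car}, from whom we take two ideas: it is enough to show that the dissipation
diverges, which can be done by extracting subsequences, and positions may be measured
from one of the thermalized masses. Camanes \cite{Cam} applied the method of
\cite{RT} to networks with convex polynomial potentials. The papers \cite{RT,Car}
normalize the energy, and overlook the case in which it is stored in the pinning; see
\cite[Remark~5.12]{CEHR}. To our knowledge, the proof in \cite{CEHR} is the only
earlier one in the present generality. Other methods are available for perturbations
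of harmonic systems \cite{Raq,Men,Lu}, and without C5 the convergence need not be
exponential \cite{HM09}.

Rescaling around a point where a maximum is attained is a familiar device for a
priori bounds, see for example \cite{GS}. That a conservative system satisfying the
bracket condition is controllable is classical \cite{Lob}, and the proof of
irreducibility in \cite{CEHR} follows \cite{Hai}; our Lemma~\ref{lem:absorbing} is a
version of the same principle. The bracket computation of \S\ref{sec:hypo} and the
passage from one accessible point to a minorization are those of \cite{CEHR}. We
include their proofs, and use no result of that paper.

The conditions and the theorem are stated in \S\ref{sec:setup}. In
\S\ref{sec:general} the theorem is derived, for a general Hamiltonian, from a bracket
condition and a Lyapunov condition. These are verified for networks in
\S\ref{sec:hypo} and \S\ref{sec:lyap} respectively.

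\section{Setup and results}\label{sec:setup}

Let $(\CG,\CE)$ be a finite undirected graph without loops; we write $v\sim w$ for
neighbors. Each $v\in\CG$ carries a momentum $p_v\in\R^n$ and a position
$q_v\in\R^n$, and $z=(p,q)$ ranges over $\Omega=\R^{2n|\CG|}$. The energy is
\begin{equation}\label{eq:H}
H(p,q)=\frac{\|p\|^2}{2}+\Phi(q),\qquad
\Phi(q)=\sum_{v\in\CG}U_v(q_v)+\sum_{e\in\CE}V_e(\delta q_e),
\end{equation}
where the potentials are smooth and $\delta q_e=q_w-q_v$ for $e=(v,w)$. Each edge is
counted once, and we set $V_{(w,v)}(x)=V_{(v,w)}(-x)$, so that its orientation plays
no role.

The baths act on a non-empty set $\CB\subset\CG$, with temperatures $T_b>0$ and
friction coefficients $\gamma_b>0$. With $\gamma_v=T_v=0$ for $v\notin\CB$, the
equations of motion are
\begin{equation}\label{eq:SDE}
dq_v=p_v\,dt,\qquad
dp_v=-\nabla_{q_v}\Phi(q)\,dt-\gamma_vp_v\,dt+\sqrt{2\gamma_vT_v}\,dW_v ,
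\end{equation}
where $W=(W_v)_{v\in\CG}$ is a standard Brownian motion. We write $z_t$ for the
solution, $\Prob_z$ and $\E_z$ for probability and expectation when $z_0=z$, and
$P_t(z,\cdot)$ for the law of $z_t$. We put $\CP^tf(z)=\E_zf(z_t)$ and
$\Tmax=\max_{b\in\CB}T_b$. Invariant measures are always probability measures.

\subsection{Control of the graph}

For $S\subset\CG$, let $\CT S$ consist of $S$ and of every vertex which is the only
neighbor outside $S$ of some $u\in S$.

\begin{condition}{C1}
The graph is connected, and $\CT^k\CB=\CG$ for some $k$.
\end{condition}

\begin{remark}\label{rem:induction}
By induction on $k$, C1 provides the following way of showing that all vertices have
some property. One checks that the vertices of $\CB$ have it, and that a vertex $v$
has it whenever there is $u\sim v$ such that $u$ and all neighbors of $u$ other than
$v$ have it.
\end{remark}

\subsection{Non-degenerate interactions}

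\begin{condition}{C2}
For each $e\in\CE$ there is an integer $m$ such that, at every $x\in\R^n$, the vectors
$D^\alpha\nabla V_e(x)$ with $1\le|\alpha|\le m$ span $\R^n$.
\end{condition}

\subsection{The potentials at infinity}

\begin{definition}
A smooth function $\Psi\colon\R^n\to\R$ is \emph{nearly homogeneous} of degree
$\ell$ if, as $L\to\infty$,
\[
L^{-\ell}\Psi(Lx)\to\Psi_\infty(x),\qquad
L^{1-\ell}(\nabla\Psi)(Lx)\to\nabla\Psi_\infty(x)
\]
uniformly on the unit sphere, where $\Psi_\infty$ is positively homogeneous of degree
$\ell$ and has a locally Lipschitz gradient.
\end{definition}

For such a function and any $\varepsilon>0$, there is a constant $C_\varepsilon$ with
$\|\nabla\Psi(x)-\nabla\Psi_\infty(x)\|\le\varepsilon\|x\|^{\ell-1}+C_\varepsilon$
for all $x$. Hence, if $\ell>1$,
\begin{equation}\label{eq:ball}
\lim_{L\to\infty}\ \sup_{\|x\|\le1}
\bigl\|L^{1-\ell}(\nabla\Psi)(Lx)-\nabla\Psi_\infty(x)\bigr\|=0 .
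\end{equation}

\begin{condition}{C3}
The $V_e$ are nearly homogeneous of degree $\ell_i\ge2$, and the $U_v$ are nearly
homogeneous of degree $\ell_p\ge2$. Their limits $V_{e,\infty}$ and $U_{v,\infty}$ are
positive away from the origin.
\end{condition}

\begin{condition}{C4}
For all $e\in\CE$ and $x\in\R^n$, we have
$\nabla V_{e,\infty}(x')\ne\nabla V_{e,\infty}(x)$ whenever $x'\ne x$ is close enough
to $x$.
\end{condition}

\begin{condition}{C5}
$\ell_i\ge\ell_p$.
\end{condition}

\subsection{Main result}

The statement about uniqueness needs only the following consequence of C3.

\begin{condition}{CA}
The sets $\{H\le K\}$, $K\in\R$, are compact.
\end{condition}

\begin{theorem}[{\cite[Theorem~2.13]{CEHR}}]\label{thm:main}
The system \eqref{eq:SDE} has the following properties.
\begin{enumerate}
\item Under C1, C2 and CA, there is at most one invariant measure, and any invariant
measure has a smooth density.
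\item Under C1, C3, C4 and C5, there is an invariant measure. Every invariant measure
integrates $e^{\vartheta H}$ for all $0<\vartheta<1/\Tmax$.
\item Under C1--C5, there is a unique invariant measure $\mu_\star$. For each
$0<\vartheta<1/\Tmax$ there are $C,c>0$ such that
\begin{equation}\label{eq:conv}
\Bigl|\E_zf(z_t)-\int f\,d\mu_\star\Bigr|\le Ce^{\vartheta H(z)-ct}
\end{equation}
for all $z\in\Omega$, all $t\ge0$ and all measurable $f$ with
$|f|\le e^{\vartheta H}$.
\end{enumerate}
\end{theorem}

In \cite{CEHR}, Condition CA also requires $e^{-\beta H}$ to be integrable for some
$\beta>0$. We do not need this, in agreement with \cite{Hai}. The range of $\vartheta$
in the third statement is printed there as $0<\vartheta<\Tmax$, which is a misprint for
the range above (see \cite[\S3]{CEHR}).

\section{A criterion for thermalized Hamiltonian systems}\label{sec:general}

In this section the graph plays no role: $\Phi$ is any smooth function for which CA
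holds. Adding a constant, we may assume that $H\ge0$. The generator of
\eqref{eq:SDE} is
\[
\CL=X_H+\sum_{b\in\CB}\gamma_b\bigl(T_b\Delta_{p_b}-p_b\cdot\nabla_{p_b}\bigr),
\qquad X_H=p\cdot\nabla_q-\nabla\Phi(q)\cdot\nabla_p .
\]
For $0<\vartheta<1/\Tmax$ we introduce the dissipation and two positive constants,
\[
\Gamma(t)=\sum_{b\in\CB}\gamma_b\int_0^t\|p_b(s)\|^2ds,\qquad
\rho_\vartheta=\vartheta(1-\vartheta\Tmax),\qquad
C_\vartheta=n\vartheta\sum_{b\in\CB}\gamma_bT_b .
\]
Since
$\CL e^{\vartheta H}=\vartheta\sum_b\gamma_b\bigl(nT_b-(1-\vartheta T_b)\|p_b\|^2\bigr)
e^{\vartheta H}$,
It\^o's formula shows that
$\exp(\vartheta H(z_t)+\rho_\vartheta\Gamma(t)-C_\vartheta t)$, stopped when $H$
reaches a level $K$, is a supermartingale. Letting $K\to\infty$, we see that solutions
do not explode and, by Fatou's lemma, that
\begin{equation}\label{eq:energy}
\E_z\,e^{\vartheta H(z_t)+\rho_\vartheta\Gamma(t)}\le e^{\vartheta H(z)+C_\vartheta t}.
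\end{equation}

The noise is additive, so \eqref{eq:SDE} is an integral equation in which $W$ can be
replaced by any continuous path starting at $0$. If the solution for some initial
point and some path exists on $[0,t]$, then by Gronwall's lemma so do the solutions
for uniformly close data, and they depend continuously on these data. In particular,
the process is Feller.

We now formulate two conditions. Call a set $\CM$ of smooth vector fields on $\Omega$
\emph{saturated} if it contains $\partial_{p_b^j}$ for all $b\in\CB$ and $1\le j\le n$,
is closed under sums and under multiplication by smooth functions, and contains
$[Y,Z]$ and $[Y,X_H]$ whenever it contains $Y$ and $Z$.

\begin{condition}{H1}
Every saturated set contains all the fields $\partial_{p_v^j}$ and $\partial_{q_v^j}$.
\end{condition}

\begin{condition}{H2}
For every $0<\vartheta<1/\Tmax$, we have
$\E_z\,e^{\vartheta H(z_1)-\vartheta H(z)}\to0$ as $\|z\|\to\infty$.
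\end{condition}

We show in \S\ref{sec:hypo} that C1 and C2 imply H1, and in \S\ref{sec:lyap} that C1
and C3--C5 imply H2. Theorem~\ref{thm:main} is therefore contained in the next
statement, whose three parts are Propositions~\ref{prop:unique}, \ref{prop:exist} and
\ref{prop:conv}.

\begin{theorem}\label{thm:general}
Assume CA. The conclusions of parts 1, 2 and 3 of Theorem~\ref{thm:main} hold under
H1, under H2, and under H1 and H2 together, respectively.
\end{theorem}

\subsection{Smoothness and absorbing sets}

We use H\"ormander's theorem in the following standard form \cite{Hor,IK}, see also
\cite[\S7]{RB}.

\begin{theorem}[H\"ormander]\label{thm:hormander}
Let $X_0+\sum_{k=1}^mX_k^2$, with smooth vector fields $X_k$, generate a non-exploding
diffusion on $\R^d$. Suppose that $X_1,\dots,X_m$, together with the iterated brackets
of $X_0,\dots,X_m$ of length at least two, span $\R^d$ at every point. Then
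$P_t(z,dz')=\pi_t(z,z')\,dz'$, where $\pi$ is jointly smooth in $t>0$, $z$ and $z'$,
and every invariant measure has a smooth density.
\end{theorem}

This theorem applies under H1. Indeed, we take for $X_1,\dots,X_m$ the fields
$\sqrt{\gamma_bT_b}\,\partial_{p_b^j}$, and
$X_0=X_H-\sum_b\gamma_bp_b\cdot\nabla_{p_b}$. Let $\CM$ consist of the linear
combinations, with smooth coefficients, of the fields listed in the theorem. By the
Leibniz rule, $\CM$ is closed under brackets with its own elements and with $X_0$. It
also contains $X_H-X_0$, so it is saturated, and H1 gives the spanning condition.

\begin{lemma}\label{lem:absorbing}
Assume H1. Let $N\subset\Omega$ be a closed set such that $P_t(z,N)=1$ for all $z\in N$
and $t>0$. Then $N=\emptyset$ or $N=\Omega$.
\end{lemma}

\begin{proof}
Fix vectors $u_b\in\R^n$, and let $\phi_t$ be the local flow of
$Y=X_H+\sum_{b\in\CB}u_b\cdot\nabla_{p_b}$. The curve $t\mapsto\phi_t(z)$ solves
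\eqref{eq:SDE} with $W_b(t)$ replaced by
$(2\gamma_bT_b)^{-1/2}\int_0^t(u_b+\gamma_bp_b)\,ds$. Brownian motion stays in any
uniform neighborhood of this path with positive probability, so $\phi_t(z)$ lies in the
support of $P_t(z,\cdot)$. (This is the easy case of the support theorem \cite{SV}.)
Thus $\phi_t(z)\in N$ whenever $z\in N$, $t\ge0$ and $\phi_t(z)$ is defined.

Let $\psi\in C_c^\infty(\Omega)$ be non-negative. Since $Y$ is divergence free, we get
$\int_N\psi\le\int_N\psi\circ\phi_{-t}$ for small $t>0$, and differentiating at $t=0$
gives $\int_NY\psi\le0$. As the $u_b$ are arbitrary, this forces
\begin{equation}\label{eq:onesided}
\int_N\nabla_{p_b}\psi=0\quad(b\in\CB),\qquad\int_NX_H\psi\le0 .
\end{equation}
Now let $\varphi\in C_c^\infty(\Omega)$ have any sign, and choose
$\chi\in C_c^\infty(\R)$ with $\chi(H)\ge|\varphi|$. By CA, the function $\chi(H)$ has
compact support, and $X_H\chi(H)=0$. Applying \eqref{eq:onesided} to
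$\psi=\chi(H)\pm\varphi$, we obtain $\int_N\nabla_{p_b}\varphi=0$ and
$\int_NX_H\varphi=0$. In other words,
\[
\nabla_{p_b}\ind_N=0\quad(b\in\CB),\qquad X_H\ind_N=0
\]
in the sense of distributions.

It follows that the smooth vector fields which annihilate $\ind_N$ form a saturated
set. By H1, $\ind_N$ is constant almost everywhere. If $N$ is a null set, then it is
empty, because $P_1(z,\cdot)$ has a density. Otherwise its complement is an open null
set, and $N=\Omega$.
\end{proof}

\subsection{Minorization and uniqueness}

\begin{proposition}\label{prop:minor}
Assume H1, and let $K\subset\Omega$ be compact. For every sufficiently large $t$ there
is a non-zero measure $\nu$ such that $P_t(z,\cdot)\ge\nu$ for all $z\in K$.
\end{proposition}

\begin{proof}
The Chapman--Kolmogorov equation, continuity and Fatou's lemma give the inequality
$\pi_{s+t}(z,z'')\ge\int\pi_s(z,z')\pi_t(z',z'')\,dz'$ for all $z,z''$. Therefore
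\begin{equation}\label{eq:trans}
\pi_s(z,z')>0\ \text{ and }\ \pi_t(z',z'')>0\quad\Longrightarrow\quad
\pi_{s+t}(z,z'')>0 .
\end{equation}
Choose $z_*$ such that $\pi_1(\cdot,z_*)$ does not vanish identically, and let
\[
N=\{z:\pi_t(z,z_*)=0\text{ for all }t>0\}.
\]
This set is closed and is not $\Omega$. By \eqref{eq:trans}, $\pi_s(z,z')=0$ when
$z\in N$ and $z'\notin N$, so Lemma~\ref{lem:absorbing} shows that $N$ is empty.

In particular, $\{t>0:\pi_t(z_*,z_*)>0\}$ is not empty. Being open and closed under
addition, it contains a half-line. Moreover, the open sets $\{z:\pi_t(z,z_*)>0\}$,
$t>0$, cover $\Omega$, so finitely many of them cover $K$. Using \eqref{eq:trans} once
more, we find that $\pi_t(\cdot,z_*)>0$ on $K$ for every large $t$. For such $t$,
compactness gives $\varepsilon>0$ and a ball $O$ around $z_*$ with
$\pi_t\ge\varepsilon$ on $K\times O$. We take $\nu(dz)=\varepsilon\ind_O(z)\,dz$.
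\end{proof}

\begin{proposition}\label{prop:unique}
Under H1 there is at most one invariant measure, and it has a smooth density if it
exists.
\end{proposition}

\begin{proof}
Smoothness is part of Theorem~\ref{thm:hormander}. Suppose that $\sigma$ is the
difference of two distinct invariant measures. Its positive and negative parts
$\sigma^\pm$ are non-zero, so $\sigma^\pm(K)\ge\varepsilon$ for some compact $K$ and
some $\varepsilon>0$. With $t$ and $\nu$ as in Proposition~\ref{prop:minor},
\[
\sigma=\sigma P_t=(\sigma^+P_t-\varepsilon\nu)-(\sigma^-P_t-\varepsilon\nu)
\]
is a difference of two non-negative measures. Hence
$|\sigma|(\Omega)\le|\sigma|(\Omega)-2\varepsilon\nu(\Omega)$, which is absurd.
\end{proof}

\subsection{Existence and exponential convergence}

Assume H2, fix $0<\vartheta<1/\Tmax$, and write $\Lambda=e^{\vartheta H}\ge1$. By
\eqref{eq:energy} we have $\CP^t\Lambda\le e^{C_\vartheta t}\Lambda$, and by H2 we have
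$\CP^1\Lambda\le\Lambda/2$ outside a compact set. Thus $\CP^1\Lambda-\Lambda/2$ is
bounded above, and iteration gives a constant $A$ such that
\begin{equation}\label{eq:drift}
\CP^t\Lambda\le A\,(2^{-t}\Lambda+1),\qquad t\ge0 .
\end{equation}

\begin{proposition}\label{prop:exist}
Under H2 there is an invariant measure, and every invariant measure $\mu$ satisfies
$\int\Lambda\,d\mu\le A$.
\end{proposition}

\begin{proof}
By \eqref{eq:drift} and CA, the family $(P_t(z,\cdot))_{t\ge0}$ is tight for each $z$.
Since the process is Feller, any weak limit point of its time averages is invariant
(Krylov--Bogolyubov). If $\mu$ is invariant and $m>0$, then
\[
\int\min(\Lambda,m)\,d\mu=\int\CP^t\min(\Lambda,m)\,d\mu
\le\int\min\bigl(A2^{-t}\Lambda+A,\,m\bigr)\,d\mu .
\]
It remains to let $t\to\infty$ and then $m\to\infty$.
\end{proof}

We quote Harris' theorem from \cite[Theorem~1.2]{HM11}.

\begin{theorem}[Harris]\label{thm:harris}
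Let $P$ be a Markov kernel, and let $\Lambda\ge0$ be a measurable function with
$P\Lambda\le a\Lambda+A$, where $0<a<1$. Suppose that for some $R>2A/(1-a)$ there is a
non-zero measure $\nu$ such that $P(z,\cdot)\ge\nu$ whenever $\Lambda(z)\le R$. Then
$P$ has a unique invariant measure $\mu$, and there are $C>0$ and $0<\varkappa<1$ such
that $|P^kf-\int f\,d\mu|\le C\varkappa^k(1+\Lambda)$ for all $k\ge0$ and all
measurable $f$ with $|f|\le1+\Lambda$.
\end{theorem}

\begin{proposition}\label{prop:conv}
Under H1 and H2 there is a unique invariant measure $\mu_\star$, and \eqref{eq:conv}
holds.
\end{proposition}

\begin{proof}
Propositions~\ref{prop:unique} and \ref{prop:exist} provide $\mu_\star$. Take $T$ so
large that $A2^{-T}\le1/2$ and that Proposition~\ref{prop:minor} applies at time $T$ to
the compact set $\{\Lambda\le5A\}$. By \eqref{eq:drift}, Theorem~\ref{thm:harris}
applies to $P_T$ with $a=1/2$, and its invariant measure must be $\mu_\star$. For
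$|f|\le\Lambda$ and $t=kT+s$ with $0\le s<T$, we obtain
\[
\Bigl|\CP^tf-\int f\,d\mu_\star\Bigr|
\le\CP^s\Bigl|\CP^{kT}f-\int f\,d\mu_\star\Bigr|
\le2C\varkappa^ke^{C_\vartheta T}\Lambda ,
\]
which is \eqref{eq:conv}.
\end{proof}

\section{Hypoellipticity}\label{sec:hypo}

From now on, $\Phi$ is again given by \eqref{eq:H}.

\begin{proposition}\label{prop:H1}
Conditions C1 and C2 imply H1.
\end{proposition}

\begin{proof}
Let $\CM$ be saturated, and call $v$ \emph{good} if $\partial_{p_v^j}\in\CM$ for all
$j$. For such $v$ we also have $\partial_{q_v^j}=[\partial_{p_v^j},X_H]\in\CM$. So we
must show that all vertices are good, and we use Remark~\ref{rem:induction}.

The vertices of $\CB$ are good by definition. Let $u\sim v$, and suppose that $u$ and
its neighbors other than $v$ are good. In
\[
[\partial_{q_u^j},X_H]
=-\sum_{w\in\CG}\bigl(\partial_{q_u^j}\nabla_{q_w}\Phi\bigr)\cdot\nabla_{p_w}\in\CM ,
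\]
only $u$ and its neighbors contribute, so every term with $w\ne v$ belongs to $\CM$.
Hence so does the remaining term, which is
$(\partial_j\nabla V_{(u,v)})(q_v-q_u)\cdot\nabla_{p_v}$. Further brackets with the
fields $\partial_{q_u^k}$ give
\[
a_\alpha\cdot\nabla_{p_v}\in\CM\quad\text{for all }|\alpha|\ge1,\qquad
\text{where }a_\alpha=(D^\alpha\nabla V_{(u,v)})(q_v-q_u).
\]
By C2, the matrix $G=\sum_{1\le|\alpha|\le m}a_\alpha a_\alpha^{\mathsf T}$ is
invertible everywhere. Any constant vector $\xi\in\R^n$ is then the combination
$\xi=\sum_{1\le|\alpha|\le m}(a_\alpha\cdot G^{-1}\xi)\,a_\alpha$, whose coefficients
are smooth. Thus $\xi\cdot\nabla_{p_v}\in\CM$, and $v$ is good.
\end{proof}

\section{Lyapunov condition}\label{sec:lyap}

Throughout this section we assume C1 and C3--C5. Our goal is the following result.

\begin{theorem}\label{thm:H2}
Condition H2 holds.
\end{theorem}

It rests on a deterministic statement: if the external impulses are bounded and the
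masses in $\CB$ move by a bounded amount, then the initial state is bounded.

\begin{proposition}\label{prop:det}
For every $M>0$ there is $R>0$ with the following property. Let
$q\colon[0,1]\to\R^{n|\CG|}$ be a $C^1$ path, let $p=\dot q$, and suppose that for all
$t\in[0,1]$ and $b\in\CB$,
\begin{equation}\label{eq:hyp}
\Bigl\|p(t)-p(0)+\int_0^t\nabla\Phi(q(s))\,ds\Bigr\|\le M,\qquad
\|q_b(t)-q_b(0)\|\le M .
\end{equation}
Then $\|(p(0),q(0))\|\le R$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:H2}]
Choose $\eta$ with $\vartheta<\eta<1/\Tmax$, and set $\alpha=\vartheta/\eta$ and
$\kappa=\alpha\rho_\eta/(1-\alpha)$. By H\"older's inequality, and by
\eqref{eq:energy} with $\eta$ in place of $\vartheta$,
\begin{align*}
\E_z\,e^{\vartheta H(z_1)-\vartheta H(z)}
&=\E_z\Bigl[\bigl(e^{\eta H(z_1)-\eta H(z)+\rho_\eta\Gamma(1)}\bigr)^{\alpha}
\bigl(e^{-\kappa\Gamma(1)}\bigr)^{1-\alpha}\Bigr]\\
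&\le e^{\alpha C_\eta}\bigl(\E_z\,e^{-\kappa\Gamma(1)}\bigr)^{1-\alpha}.
\end{align*}
It thus suffices to show that $\E_ze^{-\kappa\Gamma(1)}\to0$ as $\|z\|\to\infty$.

Let $W^*=\sup_{t\le1}\|W(t)\|$ and fix $m>0$. For a solution of \eqref{eq:SDE}, the
$v$-component of the first expression in \eqref{eq:hyp} is
\[
-\gamma_v\bigl(q_v(t)-q_v(0)\bigr)+\sqrt{2\gamma_vT_v}\,W_v(t),
\]
which vanishes for $v\notin\CB$. For $b\in\CB$ and $t\le1$, the Cauchy--Schwarz
inequality gives $\gamma_b\|q_b(t)-q_b(0)\|^2\le\Gamma(1)$. So on the event
$\{\Gamma(1)\le m,\ W^*\le m\}$ the bounds \eqref{eq:hyp} hold, with a constant $M$
that depends on $m$ but not on $z$. By Proposition~\ref{prop:det}, this event has
probability zero once $\|z\|$ is large enough. Therefore
\[
\limsup_{\|z\|\to\infty}\E_z\,e^{-\kappa\Gamma(1)}\le e^{-\kappa m}+\Prob\{W^*>m\},
\]
and the right-hand side tends to zero as $m\to\infty$.
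\end{proof}

We prove Proposition~\ref{prop:det} by contradiction. In \S\ref{sec:rescale} we show
that its failure produces a non-trivial solution of a limiting system, and in
\S\ref{sec:rest} that there is no such solution.

\subsection{Rescaling by the largest force}\label{sec:rescale}

For a path satisfying \eqref{eq:hyp}, we measure the size of the forces by
\begin{equation}\label{eq:F}
F=\max_{t\in[0,1]}\Bigl(\sum_{e\in\CE}\|\delta q_e(t)\|^{\ell_i-1}
+\sum_{v\in\CG}\|q_v(t)\|^{\ell_p-1}\Bigr).
\end{equation}
It is enough to bound $F$ in terms of $M$. Indeed, this bounds $q$ on $[0,1]$, hence
$p(t)-p(0)$ by \eqref{eq:hyp}, and hence also $p(0)$, because
\begin{equation}\label{eq:velocity}
\dot q(0)=q(1)-q(0)-\int_0^1\bigl(\dot q(t)-\dot q(0)\bigr)\,dt .
\end{equation}

Suppose then that there is a sequence of paths satisfying \eqref{eq:hyp}, all with the
same $M$, along which $1\le F\to\infty$. We omit the index of the sequence, and
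``bounded'' will mean bounded uniformly along it. Define two lengths and a time by
\[
L_i^{\ell_i-1}=L_p^{\ell_p-1}=F,\qquad\tau=\sqrt{L_i/F}.
\]
We have $L_i\to\infty$. Moreover $L_i\le L_p$ by C5, and $\tau\le1$ because
$\ell_i\ge2$. Choose an interval $[t_0,t_0+\tau]\subset[0,1]$ containing a time at
which the maximum in \eqref{eq:F} is attained. Fix a vertex $o\in\CB$, and set, for
$s\in[0,1]$,
\[
x_v(s)=\frac{q_v(t_0+\tau s)-q_o(0)}{L_i},\qquad
y_v(s)=\frac{q_v(t_0+\tau s)}{L_p}.
\]
With $c=q_o(0)/L_p$ and $\lambda=L_i/L_p$, which satisfy $\|c\|\le1$ and
$0\le\lambda\le1$, we have
\begin{equation}\label{eq:norm}
y_v=c+\lambda x_v,\qquad
\max_{s\in[0,1]}\Bigl(\sum_{e\in\CE}\|\delta x_e(s)\|^{\ell_i-1}
+\sum_{v\in\CG}\|y_v(s)\|^{\ell_p-1}\Bigr)=1 .
\end{equation}
Since $\tau^2/L_i=1/F$ and $\tau\le1$, the two bounds in \eqref{eq:hyp} yield
\begin{equation}\label{eq:rescaled}
\Bigl\|\dot x(s)-\dot x(0)-\int_0^sf(s')\,ds'\Bigr\|\le\frac{2M}{L_i},\qquad
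\|x_b(s)-x_b(0)\|\le\frac{2M}{L_i}\quad(b\in\CB),
\end{equation}
where $f(s)=-F^{-1}\nabla\Phi(q(t_0+\tau s))$, that is,
\[
f_v=\sum_{w\sim v}L_i^{1-\ell_i}(\nabla V_{(v,w)})\bigl(L_i(x_w-x_v)\bigr)
-L_p^{1-\ell_p}(\nabla U_v)(L_py_v).
\]

By \eqref{eq:norm}, all $\delta x_e$ and $y_v$ stay in the unit ball, so $f$ is bounded
by \eqref{eq:ball}. Since $\|x_o\|\le M/L_i$ and the graph is connected, $x$ is bounded
as well. Now \eqref{eq:rescaled} bounds $\dot x(s)-\dot x(0)$, and the identity
\eqref{eq:velocity}, applied to $x$, bounds $\dot x(0)$. Thus $\dot x$ is bounded.

By the Arzel\`a--Ascoli theorem, we can pass to a subsequence along which $x$
converges uniformly and $\dot x(0)$, $c$ and $\lambda$ converge. Then $y$ converges
uniformly, so does $f$ by \eqref{eq:ball}, and so does $\dot x$ by
\eqref{eq:rescaled}. From now on $x$, $y$, $c$ and $\lambda$ denote the limits. They
still satisfy \eqref{eq:norm}, with $\lambda\ge0$. By \eqref{eq:rescaled}, $x_b$ is
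constant for every $b\in\CB$, and $x$ is a $C^2$ solution on $[0,1]$ of
\begin{equation}\label{eq:limit}
\ddot x_v=\sum_{w\sim v}\nabla V_{(v,w),\infty}(x_w-x_v)-\nabla U_{v,\infty}(y_v),
\qquad v\in\CG .
\end{equation}

\subsection{The limiting system is trivial}\label{sec:rest}

We first show, using Remark~\ref{rem:induction}, that every $x_v$ is constant. This is
known for $v\in\CB$. Let $u\sim v$, and suppose that $x_u$ is constant, as is $x_w$ for
every neighbor $w\ne v$ of $u$. Then $y_u=c+\lambda x_u$ is constant too, and the
equation \eqref{eq:limit} for $u$ shows that $\nabla V_{(u,v),\infty}(x_v-x_u)$ is
constant. By C4, the continuous path $x_v-x_u$ takes its values in a discrete set, so
$x_v$ is constant.

The right-hand side of \eqref{eq:limit} therefore vanishes. Taking its scalar product
with vectors $\xi_v\in\R^n$ and summing over $v$, we get
\begin{equation}\label{eq:balance}
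\sum_{e\in\CE}\nabla V_{e,\infty}(\delta x_e)\cdot\delta\xi_e
+\sum_{v\in\CG}\nabla U_{v,\infty}(y_v)\cdot\xi_v=0 .
\end{equation}
Choose first $\xi=y$. Since $\delta y_e=\lambda\,\delta x_e$, Euler's identity for
homogeneous functions gives
\[
\lambda\,\ell_i\sum_{e\in\CE}V_{e,\infty}(\delta x_e)
+\ell_p\sum_{v\in\CG}U_{v,\infty}(y_v)=0 .
\]
By C3 all terms are non-negative, and $y=0$. As $\nabla U_{v,\infty}(0)=0$, the choice
$\xi=x$ in \eqref{eq:balance} now gives $\sum_eV_{e,\infty}(\delta x_e)=0$, so that
$\delta x_e=0$ for every $e$. This contradicts \eqref{eq:norm}, and completes the proof
of Proposition~\ref{prop:det}, and with it that of Theorem~\ref{thm:main}.\qed

\begin{remark}
If $\ell_i>\ell_p$, then $\lambda=0$ in the limit, and the pinning appears in
\eqref{eq:limit} as a family of constant external forces $-\nabla U_{v,\infty}(c)$. The
springs cannot balance them unless their sum vanishes, and by Euler's identity this
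happens only for $c=0$. This observation takes the place of the analysis of the center
of mass in \cite[\S5.2]{CEHR}.
\end{remark}

\begin{remark}
We used only the continuity of the limiting gradients, and we used the inequality
$\ell_p\ge2$ only in the form $\ell_p>1$. With limits that are merely $C^1$,
Theorem~\ref{thm:main} therefore holds whenever $\ell_p>1$ and
$\ell_i\ge\max(\ell_p,2)$. On the other hand, our argument gives no rate in H2. It does
not recover the intermediate estimate \cite[Theorem~5.1]{CEHR}, which bounds the
expectation in H2 by $e^{-C_1H(z)}$ at high energy. That estimate is not part of
Theorem~\ref{thm:main} and is not needed for it.
\end{remark}

\end{document}
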